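# Reserve-price counterfactuals for first-price auctions with unrestricted heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The paper shows that first-price auction bids point identify the marginal effect of a reserve-price reform when auction heterogeneity is unrestricted. Bidders may share unobserved information of any dimension, their number may be unobserved, and the binding reserve price may depend on both. No instrument and no variation in the reserve price is needed. The frequency of auctions with two bids just above the reserve price reveals the slope of the sale probability, even for asymmetric risk-averse bidders with correlated private values. For symmetric risk-neutral bidders with conditionally independent values, it yields the seller's marginal profit, and auctions with $I$ bidders identify exactly the first $\lfloor I/2\rfloor$ derivatives of profit. A sample mean over $L$ auctions estimates the marginal profit at the rate $L^{-s/(2s+1)}(\log L)^{(s+1)/(2s+1)}$, where $s$ is the smoothness of the value density. This rate is minimax, logarithm included, and involves no dimension. Under a curvature condition, a seller who follows the estimated gradient learns the best linear reserve-price rule without experimenting. Her regret is $L^{1/(2s+1)}$ up to logarithms, and this exponent is optimal.

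*JEL*: C14, D44

*Keywords*: First-price auction; unobserved heterogeneity; endogenous reserve price; bunching; sufficient statistic; minimax rate; regret.

## 1 Introduction

A leading purpose of structural auction econometrics is to tell a seller how to change her reserve price. The usual route is to estimate the private-value distribution given the auction characteristics, and then to compute counterfactual revenue. Early work such as Paarsch (1992) is parametric. Guerre, Perrigne and Vuong (2000, hereafter GPV) developed the nonparametric approach, and Andreyanov and Franguridi (2021) give inference for its counterfactuals. With $d$ covariates and a value density of smoothness $s$, the optimal rate in GPV is $(L/\log L)^{-s/(2s+d+3)}$, which is slow even for moderate $d$.

One response is to restrict the way covariates enter. Haile, Hong and Shum (2003) use a location model. Gimenes and Guerre (2022) use a linear quantile regression for the values, and recover the rate that holds without covariates. Both devices apply to characteristics that the econometrician observes.

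Unobserved characteristics are harder to handle, see Haile and Kitamura (2019). Point identification has been obtained under separability (Krasnokutskaya, 2011), under ordering and rank conditions (Hu, McAdams and Shum, 2013), or when the reserve price reveals a scalar unobservable (Roberts, 2013). An, Hu and Shum (2010) and Qi (2025) allow for an unobserved number of bidders. When heterogeneity is unrestricted, Armstrong (2013) obtains bounds for quantities such as bidder profits.

The present paper leaves all heterogeneity unrestricted and bypasses the value distribution. Let $R$ be a binding reserve price, $V_0$ the seller's value, $N$ the number of submitted bids and $B_{\max}$ the highest one. Suppose bidders are symmetric and risk neutral, with values that are independent given their common information. Then the marginal profit from raising all reserve prices is

$$
\mathbb P(N=1)-\lim_{t\downarrow0}\frac1t\,\mathbb E\big[(R-V_0)\,\mathbb I(N=2,\ B_{\max}\le R+t)\big]. \tag{1.1}
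$$

Every term is observable. The formula holds when the reserve price is endogenous, and also when it never varies.

Several ingredients have antecedents. GPV (Section 4) note that the bid density is unbounded at a binding reserve price, and remove the singularity by a square-root transformation. Hill and Shneyerov (2013) use the exponent of this singularity to test for common values. The marginal profit for a given value distribution is in Riley and Samuelson (1981). Aradillas-López, Gandhi and Quint (2013) handle heterogeneity in ascending auctions by writing profit in terms of order statistics, and obtain bounds. Formula (1.1) is a sufficient statistic in the sense of Chetty (2009), and it exploits bunching as Saez (2010) does for taxes. What appears to be new is that the bunching of a *pair* of bids equals the density of the highest value. This equality is linear, so it survives averaging over any unobservable.

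Four results follow from this observation. First, the slope of the sale probability is identified in a private-value model that allows jointly for asymmetry, correlation, risk aversion and unrestricted heterogeneity. With symmetric bidders, (1.1) is a lower bound on marginal profit under affiliation and an upper bound under risk aversion. Second, the limit of identification is found exactly: with $I$ bidders, the $k$-th derivative of profit is identified if and only if $2k\le I$. Third, a sample mean estimates (1.1) at the exact minimax rate. Up to a logarithm, this is the rate available when the values themselves are observed. Fourth, the estimator can drive a gradient algorithm. Feng, Lahaie, Schneider and Ye (2020) obtain revenue gradients by perturbing the reserve price. Here no perturbation is needed, and regret is far below the order $\sqrt L$ familiar from posted prices (Kleinberg and Leighton, 2003).

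Section 2 presents the model and the basic identity. Section 3 defines the counterfactuals and Section 4 the estimator. Section 5 states the assumptions and theorems, and Section 6 concludes. Appendix A gathers preliminary lemmas. Appendices B, C and D prove the identification, estimation and regret results.

## 2 First-price auction and unrestricted heterogeneity

An object is sold by first-price sealed-bid auction with a public reserve price $R$. There are $I\ge2$ potential bidders with private values $V_1,\dots,V_I$. The *state* $Z$ lists everything the bidders commonly know. It includes $I$, $R$, the seller's value $V_0$, the characteristics of the object, the joint distribution of the values and the utility functions.

The econometrician observes a function $X$ of the state, which includes $R$ and $V_0$, together with the $N$ submitted bids. Setting $V_0=0$ turns profit into revenue. Apart from the regularity bounds of Section 5.1, the distribution of $Z$ is arbitrary.

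### 2.1 Bids near the reserve price

Consider first a state in which bidders are risk neutral and values are iid with cdf $F$. Suppose the density $f$ is continuous and positive on its support, which contains $R$ in its interior. The dependence on $Z$ is omitted. With $W=F^{I-1}$, the equilibrium strategy $\sigma$ of Riley and Samuelson (1981) satisfies, for $x\ge0$,

$$
\sigma(R+x)-R=x-\frac{\int_0^xW(R+z)\,dz}{W(R+x)}=x^2a(x),\qquad a(x)=\frac{\int_0^1y\,W'(R+xy)\,dy}{W(R+x)}. \tag{2.1}
$$

The strategy is flat at $R$, so bids bunch there. Following GPV, define the *root bids* $S_i=\sqrt{B_i-R}$, and set $S_i=-1$ if bidder $i$ stays out. Let $G(u)=\mathbb P(S_i\le u\mid Z)$ and $g=G'$ for $u\ge0$, so that $G(0)=F(R)$.

The root bid of type $R+x$ is $S(x)=x\sqrt{a(x)}$. Differentiating (2.1) gives $(S^2)'=(x-S^2)W'/W$. Hence

$$
S'(x)=\frac{1-xa(x)}{2\sqrt{a(x)}}\,\frac{(I-1)f(R+x)}{F(R+x)},\qquad
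g(S(x))=\frac{f(R+x)}{S'(x)}=\frac{2\sqrt{a(x)}\,F(R+x)}{(I-1)(1-xa(x))}. \tag{2.2}
$$

Since $a(0)=(I-1)f(R)/(2F(R))$, it follows that $g(0)^2=2f(R)F(R)/(I-1)$. Let $D(Z)$ be the density of $\max_iV_i$ at $R$ given $Z$, which here equals $IF(R)^{I-1}f(R)$. Rearranging gives the next proposition.

**Proposition 1.** *In such a state, with $\kappa=(I-1)/2$:*

*(i) The bidder with root bid $u$ has value $R+x(u)$, where*

$$
x(u)=u^2+\frac{u\,G(u)}{\kappa\,g(u)}. \tag{2.3}
$$

*(ii) The density of the highest value at the reserve price is*

$$
D(Z)=\binom I2G(0)^{I-2}g(0)^2. \tag{2.4}
$$

### 2.2 Averaging over the state

Part (i) is the GPV inversion. It involves a ratio that is specific to the state, so it cannot be applied to bids pooled over unobserved states.

Part (ii) involves a product. For any bounded symmetric function $\Phi$ of the two root bids $S_1,S_2$ of a two-bid auction,

$$
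\mathbb E[\mathbb I(N=2)\Phi(S_1,S_2)\mid Z]=\binom I2G(0)^{I-2}\iint\Phi(u_1,u_2)g(u_1)g(u_2)\,du_1du_2. \tag{2.5}
$$

So $D(Z)$ is the density at the origin of the pair of root bids on the event $N=2$. The pooled version of this density is the average of $D(Z)$, whatever the distribution of $Z$. The number $I$ need not be known, because the same factor $\binom I2$ appears in (2.4) and (2.5).

## 3 Sale probability, expected profit and other functionals

A *reform* is a bounded function $w(X)$. It moves the reserve price to $R+\epsilon w(X)$ and leaves the rest of the state unchanged. Bidders play the equilibrium of the reformed auction. The effects of a reform will be expressed through the observable quantities

$$
\mathcal B(w)=\lim_{t\downarrow0}\frac1t\,\mathbb E\big[w(X)\,\mathbb I(N=2,\ B_{\max}\le R+t)\big], \tag{3.1}
$$

$$
\theta(w)=\mathbb E[w(X)\,\mathbb I(N=1)]-\mathcal B\big(w\cdot(R-V_0)\big). \tag{3.2}
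$$

**Example 1: Sale probability.** The object is sold when the highest value reaches the reserve price. The seller's demand curve is therefore $Q_w(\epsilon)=\mathbb P(\max_iV_i\ge R+\epsilon w(X))$.

**Example 2: Expected profit.** Let $\pi(r|Z)$ be the expected value of $(B_{\max}-V_0)\mathbb I(N\ge1)$ in state $Z$ under the reserve price $r$. Set $\Pi_w(\epsilon)=\mathbb E[\pi(R+\epsilon w(X)|Z)]$. In the setting of Section 2.1,

$$
\pi'(r|Z)=IF(r)^{I-1}(1-F(r))-(r-V_0)(F^I)'(r). \tag{3.3}
$$

If the observed reserve prices are optimal, then $\Pi_w'(0)=0$ for every $w$.

**Example 3: Total surplus.** With symmetric bidders the highest value wins. The derivative of expected surplus at $\epsilon=0$ is then $-\mathbb E[w(X)(R-V_0)D(Z)]$.

## 4 Hyperbolic-cross estimation

### 4.1 Marginal profit

By (2.5), the task is to estimate a bivariate density at a point. A product kernel with a common bandwidth would give the bivariate rate $L^{-s/(2s+2)}$. This density is however a mixture of products $g(u_1)g(u_2)$, so it has $s$ derivatives in each argument simultaneously. The construction of Smolyak (1963) takes advantage of this.

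Let $K$ be a kernel on $[0,1]$. Set $K_j(u)=2^jK(2^ju)$, $\Delta_0=K_0$ and $\Delta_j=K_j-K_{j-1}$ for $j\ge1$. For an integer $J\ge1$, define

$$
\mathcal K_J(u_1,u_2)=\sum_{j_1+j_2\le J}\Delta_{j_1}(u_1)\Delta_{j_2}(u_2)
=\sum_{j=0}^JK_j(u_1)K_{J-j}(u_2)-\sum_{j=0}^{J-1}K_j(u_1)K_{J-1-j}(u_2). \tag{4.1}
$$

This kernel is symmetric and vanishes outside the hyperbolic region $u_1u_2\le2^{1-J}$. Each auction receives the score

$$
Y_J=\mathbb I(N=1)-(R-V_0)\,\mathbb I(N=2)\,\mathcal K_J(S_1,S_2). \tag{4.2}
$$

For an iid sample of $L$ auctions, the estimator is

$$
\widehat\theta_J(w)=\frac1L\sum_{\ell=1}^Lw(X_\ell)Y_{J\ell}.
$$

Let $\widehat\sigma_J^2$ be the sample variance of its terms. There is no first step and no smoothing over covariates.

### 4.2 Updating the reserve price

Consider the rules $R^\vartheta=R+\phi(X)'\vartheta$, where $R$ is the status quo, $\phi(X)$ is a vector of features and $\vartheta$ lies in a compact convex set $\Theta$. Let $\Pi(\vartheta)=\mathbb E[\pi(R^\vartheta|Z)]$. Auctions arrive in sequence, with iid states and new bidders. The seller posts $R^{\vartheta_\ell}$ in auction $\ell$ and computes its score (4.2) using the posted reserve price. She then takes the Robbins and Monro (1951) step

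$$
\vartheta_{\ell+1}=\operatorname{Proj}_\Theta\Big(\vartheta_\ell+\frac\gamma\ell\,\phi(X_\ell)\,Y_{J_{\ell+1},\ell}\Big),\qquad J_L=\Big\lceil\frac{\log_2(L\log L)}{2s+1}\Big\rceil, \tag{4.3}
$$

starting from any $\vartheta_1$ in $\Theta$.

## 5 Main results

### 5.1 Main assumptions

The conditions below hold for almost every state, with a fixed constant $M$.

**Assumption A.** *(i) $2\le I\le M$ and $|V_0|\le M$. Given $Z$, the values are supported on a box $\prod_i[\underline v_i,\overline v_i]\subset[0,M]^I$, on which their joint density is continuous and lies in $[1/M,M]$. For all $i$, $\underline v_i+1/M\le R\le\overline v_i-1/M$.*

*(ii) Bidder $i$ obtains $U_i(V_i-B_i)$ if he wins and $0$ otherwise. The function $U_i$ is increasing, $U_i(0)=0$, and on $[-M,M]$ it has a continuous derivative lying in $[1/M,M]$.*

*(iii) Bids come from a Bayesian Nash equilibrium in which bidder $i$ bids if and only if $V_i\ge R$, with a strategy $\sigma_i$ that is continuous and strictly increasing on $[R,\overline v_i]$.*

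**Assumption S.** *Assumption A-(i) holds. Bidders are risk neutral and play the symmetric equilibrium. Given $Z$, values are iid, and for an integer $s\ge1$ their density has $s$ continuous derivatives on its support, all bounded by $M$.*

**Assumption K.** *$K$ is bounded and vanishes outside $[0,1]$, with $\int K(u)du=1$ and $\int u^mK(u)du=0$ for $1\le m\le s-1$.*

**Assumption P.** *The norm of $\phi(X)$ and the diameter of $\Theta$ are at most $M$. Assumption S holds with $R^\vartheta$ in place of $R$, for every $\vartheta$ in $\Theta$. The profit $\Pi$ has a maximizer $\vartheta^*$ in the interior of $\Theta$, and $(\vartheta^*-\vartheta)'\nabla\Pi(\vartheta)\ge\|\vartheta-\vartheta^*\|^2/M$ on $\Theta$.*

Assumption A-(i) says that the reserve price binds and that no bidder is sure to be alone. It allows for asymmetry and for dependence of either sign. Part (ii) covers smooth risk attitudes, such as CARA or CRRA with enough initial wealth. It excludes $U(x)=x^\nu$ with $\nu<1$, whose marginal utility is infinite at $0$. Part (iii) is the regularity usually assumed in empirical work, see Athey and Haile (2007). It does not require differentiable strategies.

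Assumption S implies Assumption A. It is the GPV model state by state, with no smoothness or dimension restriction across states. For $s=1$, the uniform kernel satisfies Assumption K. The last condition of Assumption P is weaker than strong concavity. The class of rules need not contain the best reserve price for each state.

### 5.2 Identification results

**Theorem 2.** *Under Assumption A, for every reform $w$, the limit (3.1) exists and*

$$
-Q_w'(0)=\mathbb E[w(X)D(Z)]=\mathcal B(w).
$$

*The limit is unchanged if $N=2$ is replaced by $N\ge2$.*

Theorem 2 extends Proposition 1-(ii) to equilibria that have no closed form, and in which bids need not be quadratic near the reserve price. The proof adds up the incentive constraints of all bidders. Their sum is an exact differential, so the individual strategies need not be found. The theorem also identifies the surplus effect of Example 3.

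**Theorem 3.** *Suppose Assumption A holds. Suppose that, given $Z$, values are exchangeable, bidders have a common utility function $U$, and they play the symmetric equilibrium before and after the reform.*

*(i) If values are conditionally independent and bidders are risk neutral, then $\Pi_w'(0)=\theta(w)$ for every $w$.*

*(ii) If values are conditionally affiliated and bidders are risk neutral, then $\Pi_w'(0)\ge\theta(w)$ for $w\ge0$.*

*(iii) If values are conditionally independent and $U$ is concave and twice continuously differentiable, then $\Pi_w'(0)\le\theta(w)$ for $w\ge0$.*

Thus, with risk-neutral bidders, a positive $\theta(w)$ for $w\ge0$ shows that a small increase in the reserve price is profitable. This holds whether the dependence among bids comes from unobserved heterogeneity or from affiliation. The next theorem determines how far one can go beyond first-order effects.

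**Theorem 4.** *Suppose Assumption S holds with a known constant $I$, and let $1\le k\le s+1$.*

*(i) If $2k\le I$, then $\Pi_w^{(k)}(0)$ is identified for every $w$.*

*(ii) If $2k>I$ and $M$ is large enough, then $\Pi_w^{(k)}(0)$ is not identified for $w=1$. There are two models, with $R=1$, $V_0=0$ and no other covariate, that generate the same distribution of bids, but whose profits $\Pi_1(\epsilon)$ differ by $c\,\epsilon^k(1+o(1))$ with $c\ne0$.*

Each pair of bidders therefore delivers one derivative, through the explicit formula (B.5). If $I$ is observed and varies, the theorem applies conditionally on it. When $s\ge\lfloor I/2\rfloor$, the profit from a finite reform is identified up to an error of order $|\epsilon|^{\lfloor I/2\rfloor+1}$, and this order cannot be improved.

### 5.3 Minimax rate and Central Limit Theorem

For $L\ge2$, set

$$
\rho_L=L^{-\frac s{2s+1}}(\log L)^{\frac{s+1}{2s+1}}.
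$$

**Theorem 5.** *Suppose Assumptions S and K hold and $|w|\le1$.*

*(i) For $J_L$ as in (4.3), $\mathbb E\big[(\widehat\theta_{J_L}(w)-\Pi_w'(0))^2\big]\le C\rho_L^2$, where $C$ depends only on $M$, $s$ and $K$.*

*(ii) Fix any $I\ge2$ and take $M$ large enough. There is $c>0$ such that, for all $L\ge2$ and every estimator $\widetilde\theta$,*

$$
\sup\mathbb P\big(|\widetilde\theta-\Pi_1'(0)|\ge c\rho_L\big)\ge c,
$$

*where the supremum is over the models with $I$ bidders that satisfy Assumption S.*

*(iii) If $\mathbb E[w(X)^2(R-V_0)^2]>0$, $J2^J/L\to0$ and $LJ2^{-(2s+1)J}\to0$, then $\sqrt L\,(\widehat\theta_J(w)-\Pi_w'(0))/\widehat\sigma_J$ converges in distribution to a standard normal.*

If values were observed in identical auctions, marginal profit would still involve a density at a point, whose optimal rate is $L^{-s/(2s+1)}$ (Tsybakov, 2009). Strategic bidding and unrestricted heterogeneity together cost only a logarithmic factor, and part (ii) shows that this factor is exact.

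For $s=1$ the exponent is $1/3$, against $1/(5+d)$ for the GPV density estimator. There is no conflict with the GPV lower bound, which concerns the conditional density away from the reserve price. Near the reserve price, markups vanish and root bids are almost proportional to $V_i-R$. Part (iii) gives a $t$-test of the optimality of the observed reserve prices.

### 5.4 Learning the optimal reserve price

The regret of a seller who uses $\vartheta_1,\dots,\vartheta_L$ is $\mathcal R_L=\sum_{\ell\le L}\mathbb E[\Pi(\vartheta^*)-\Pi(\vartheta_\ell)]$.

**Theorem 6.** *(i) Under Assumptions P and K, the rule (4.3) with $\gamma\ge M$ satisfies, for all $L\ge2$,*

$$
\mathbb E\|\vartheta_L-\vartheta^*\|^2\le C\rho_L^2,\qquad \mathcal R_L\le C\,L^{\frac1{2s+1}}(\log L)^{\frac{2s+2}{2s+1}},
$$

*where $C$ depends only on $M$, $s$, $K$ and $\gamma$.*

*(ii) For $M$ large enough there is $c>0$ with the following property. For every $L$ and every policy, possibly randomized, that uses all past bids, some model satisfying Assumption P has $\mathcal R_L\ge cL^{1/(2s+1)}$.*

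The constant in (i) does not depend on the number of features. By Theorem 4, bids under a single rule do not identify the profit of other rules. Theorem 6 shows that a sequence of marginal reforms nevertheless finds the best rule, and that no experimentation scheme improves the exponent of the regret.

## 6 Final remarks

This paper shows that the direction in which a reserve price should move can be read from auctions with one or two bids. Covariates, unobserved characteristics and the seller's pricing behavior need not be modeled. The conclusions are local: finite reforms require either repeated adjustment or restrictions such as those of Gimenes and Guerre (2022) and Krasnokutskaya (2011).

Some questions remain. The set of potential bidders is held fixed, so entry responses are excluded. The approach relies on equilibrium bids close to the reserve price, and its behavior in small samples or with coarse bid increments has not been examined. Rates are proved under Assumption S only, and $J$ is chosen with knowledge of $s$. The two bounds of Theorem 6 differ by a logarithmic factor.

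## Appendix A - Notations and first results

The positive constants $c$ and $C$ may change from line to line. They do not depend on the state, on $J$ or on $L$. For a function on an interval, $\|\cdot\|_s$ is the largest supremum norm of its derivatives of orders $0,\dots,s$. By the chain rule, bounds on $\|\cdot\|_s$ are preserved by products and compositions. They are also preserved by reciprocals and square roots of functions bounded away from $0$, and by inversion of maps whose derivative is bounded away from $0$.

Fix an infinitely differentiable $\psi$ on $[0,\infty)$ with $\psi=1$ on $[0,1/2]$, $\psi=0$ on $[1,\infty)$ and $\int\psi=0$. Set $\psi_j(u)=\psi(2^ju)$ for $j\ge0$. If $k>j$, then $\psi_j=1$ on the support of $\psi_k$. Hence the $\psi_j$ are orthogonal in $L^2[0,1]$ to each other and to constants, and $\int\psi_j^2=2^{-j}\int\psi^2$.

**Lemma A.1.** *Under Assumption S there is a constant $u_0>0$ such that the support of $g$ is an interval containing $[0,u_0]$, on which $g\ge c$ and $\|g\|_s\le C$.*

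**Proof.** On $[R,\overline v]$, the functions $F$, $f$, $W$ and $W'$ are bounded away from $0$ and bounded in $\|\cdot\|_s$. By (2.1) the same holds for $a$, and

$$
1-xa(x)=\frac{\int_0^1W(R+xy)\,dy}{W(R+x)}\ge W(R)\ge c.
$$

So (2.2) gives $S'\ge c$ and $\|S'\|_s\le C$. The bounds for $g=(f(R+\cdot)/S')\circ S^{-1}$ follow. Finally $S(\overline v-R)\ge c/M$. $\square$

The next lemma provides the models used in the negative results.

**Lemma A.2.** *Fix $I$ and $s$. There is a constant $M$ with the following property. Let $\delta$ be infinitely differentiable on $[0,1]$, with $\int\delta=0$ and $\|\delta\|_s+\|u\delta'(u)\|_s\le1/8$. Then some state satisfying Assumption S, with $R=1$ and $V_0=0$, has $G(0)=1/2$ and $g=1/2+\delta$ on $[0,1]$.*

**Proof.** Take these $G$ and $g$, and define $x(u)$ by (2.3). Then

$$
x'(u)=\Big(2+\frac1\kappa\Big)u+\frac{G(u)}{\kappa g(u)}\Big(1-\frac{ug'(u)}{g(u)}\Big),
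$$

so that $x'\ge c$ and $\|x'\|_s\le C$. Define $F$ on $[1,1+x(1)]$ by $F(1+x(u))=G(u)$. Its density satisfies $f(1+x(u))=g(u)/x'(u)$. Hence $f\ge c$ and $\|f\|_s\le C$ on that interval, whose length is at least $1$.

To extend $f$ to the left, let $T$ be its Taylor polynomial of order $s$ at $1$. For a small constant $b\in(0,1)$, $T\ge c$ on $[1-b,1]$, and its integral $m$ over that interval is at most $1/4$. Put $f=T+(1/2-m)\chi$ on $[1-b,1]$, where $\chi$ is a fixed smooth probability density with compact support in $(1-b,1)$. This gives a probability density that satisfies Assumption S for a constant $M$.

By (2.3), $(u^2G^{I-1})'=x(u)(G^{I-1})'$. Integrating gives $u^2W(1+x(u))=\int_0^{x(u)}zW'(1+z)\,dz$. By (2.1), type $1+x(u)$ therefore bids $1+u^2$, and the root bids have cdf $G$. $\square$

**Lemma A.3.** *Under Assumptions S and K, for $J\ge1$:*

*(i) $|\mathbb E[Y_J|Z]-\pi'(R|Z)|\le CJ2^{-Js}$.*

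*(ii) $|Y_J|\le CJ2^J$ and $\mathbb E[Y_J^2|Z]\le CJ2^J$.*

*(iii) $\mathbb E[Y_J^2|Z]\ge c(R-V_0)^2J2^J$ when $J$ exceeds a constant.*

**Proof of (i).** We have $|\int K_jg-g(0)|\le C2^{-js}$ for all $j$. When $2^{-j}\le u_0$, this follows from a Taylor expansion and Lemma A.1. For the finitely many other $j$, it holds because $g$ is bounded. So $\beta_j=\int\Delta_jg$ satisfies $|\beta_j|\le C2^{-js}$ and $\sum_j\beta_j=g(0)$. Hence

$$
\Big|g(0)^2-\iint\mathcal K_J(u_1,u_2)g(u_1)g(u_2)\,du_1du_2\Big|\le\sum_{j_1+j_2>J}|\beta_{j_1}\beta_{j_2}|\le CJ2^{-Js}.
$$

By (3.3), $\pi'(R|Z)=\mathbb P(N=1|Z)-(R-V_0)D(Z)$. The claim follows from (2.4) and (2.5).

**Proof of (ii).** The first bound follows from the second expression in (4.1). For the other, $\sup|\Delta_j|\le C2^j$ and $\int|\Delta_j|\le C$ give

$$
\Big|\int\Delta_j\Delta_k\Big|\le C2^{\min(j,k)}=C2^{(j+k)/2}2^{-|j-k|/2}.
$$

Summing over $j_1+j_2\le J$ and $k_1+k_2\le J$, and using $2ab\le a^2+b^2$,

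$$
\iint\mathcal K_J^2\le C\sum\big(2^{j_1+j_2}+2^{k_1+k_2}\big)2^{-(|j_1-k_1|+|j_2-k_2|)/2}\le C\sum_{j_1+j_2\le J}2^{j_1+j_2}\le CJ2^J.
$$

Conclude with (2.5), as $g$ is bounded.

**Proof of (iii).** For $k\ge j+1$, $\int K_k\psi_j=1$. So $\int\Delta_k\psi_j=0$ for $k\ge j+2$, and $\sum_{k\le j+1}\int\Delta_k\psi_j=1$. It follows that

$$
\iint\mathcal K_J(u_1,u_2)\psi_{j_1}(u_1)\psi_{j_2}(u_2)\,du_1du_2=1\quad\text{whenever }j_1+j_2=J-2.
$$

These products $\psi_{j_1}\psi_{j_2}$ are orthogonal, with squared norm at most $C2^{-J}$. At least $J-C$ of them are supported in $[0,u_0]^2$. Bessel's inequality gives $\iint_{[0,u_0]^2}\mathcal K_J^2\ge c(J-C)2^J$. Conclude with (2.5) and Lemma A.1. $\square$

## Appendix B - Proofs of the identification results

### B.1 Proof of Theorem 2

Fix a state, and measure values and bids from the reserve price, so that $R=0$. In this proof $f$ is the joint density of the values. Every bid wins with positive probability, so $\sigma_i(0)=0$. Let $x_i(t)=\sigma_i^{-1}(t)$ for $0\le t\le\sigma_i(\overline v_i)$, and $x_i(t)=\overline v_i$ for larger $t$. Each $x_i$ is continuous and nondecreasing, with $x_i(0)=0$. Define

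$$
H_i(t,v)=\int f(v,v_{-i})\prod_{j\ne i}\mathbb I(v_j\le x_j(t))\,dv_{-i}.
$$

Assumption A-(i) gives $c\le H_i\le C$. Ties have probability zero, so type $v$ of bidder $i$ maximizes $U_i(v-t)H_i(t,v)$ over bids $t\ge0$. For $t<t'$, he weakly prefers $t$ to $t'$ if and only if

$$
U_i(v-t')\big[H_i(t',v)-H_i(t,v)\big]\le\big[U_i(v-t)-U_i(v-t')\big]H_i(t,v). \tag{B.1}
$$

He weakly prefers $t'$ if and only if the reverse inequality holds.

**Step 1: a bound that is uniform over states.** We show that

$$
x_i(t)x_j(t)\le Ct\qquad\text{for }i\ne j\text{ and }0<t\le1. \tag{B.2}
$$

Let $b_i=\sigma_i(x_i(t)/2)$ and $b_j=\sigma_j(x_j(t)/2)$. Both are below $t$, and we may label the bidders so that $b_i\le b_j$. Put $v=x_i(t)/2$. If $v<2t$, then (B.2) is immediate. Otherwise $U_i(v-t)\ge v/(2M)$. Type $v$ weakly prefers $b_i$ to $t$, so (B.1) gives

$$
v\,[H_i(t,v)-H_i(b_i,v)]\le Ct.
$$

Since $x_j(b_i)\le x_j(t)/2$, the bracket is at least the integral of $f(v,\cdot)$ over the set where $x_j(t)/2<v_j\le x_j(t)$ and all other rivals have negative values. That integral is at least $c\,x_j(t)$, which proves (B.2). Summing over pairs of bidders,

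$$
\mathbb P(N\ge2,\ B_{\max}\le t\mid Z)\le Ct. \tag{B.3}
$$

**Step 2: $t/x_i(t)\to0$ as $t\downarrow0$.** For small $t$, type $x=x_i(t)$ weakly prefers $t$ to $0$. Hence

$$
\frac tM\le U_i(x)-U_i(x-t)\le U_i(x)\Big(1-\frac{H_i(0,x)}{H_i(t,x)}\Big).
$$

Here $U_i(x)\le Mx$, and the last factor tends to $0$ because every $x_j(t)$ does.

**Step 3: the limit in a given state.** Let $D_i=H_i(0,0)$, so that $D(Z)=\sum_iD_i$. Let $D_{ij}=D_{ji}>0$ be the integral of $f$, evaluated at $v_i=v_j=0$, over negative values of the other coordinates. When $I=2$, $D_{12}=f(0,0)$. Put $y_i=\sum_{j\ne i}D_{ij}x_j$.

Below, $o(1)$ tends to $0$ as $\tau\downarrow0$, uniformly over $0<t<t'\le\min(2t,\tau)$ and $0\le v\le x_i(\tau)$. Raise the limits of integration from $x_j(t)$ to $x_j(t')$ one at a time. Uniform continuity of $f$ gives

$$
H_i(t',v)-H_i(t,v)=(1+o(1))\,[y_i(t')-y_i(t)],\qquad H_i(t,v)=(1+o(1))D_i.
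$$

For $v=x_i(t)$ or $v=x_i(t')$, Step 2 and continuity of $U_i'$ give

$$
U_i(v-t')=(1+o(1))U_i'(0)\,v,\qquad U_i(v-t)-U_i(v-t')=(1+o(1))U_i'(0)(t'-t).
$$

Apply (B.1) to type $x_i(t)$ and its reverse to type $x_i(t')$. This yields

$$
(1-o(1))\,x_i(t)[y_i(t')-y_i(t)]\le D_i(t'-t)\le(1+o(1))\,x_i(t')[y_i(t')-y_i(t)].
$$

Sum over a partition of $[\tau_0,\tau]$, let its mesh go to $0$, and then let $\tau_0\downarrow0$. As $x_i$ is continuous and $y_i$ is monotone, the lower and upper sums converge to the same Stieltjes integral. So $\int_0^\tau x_i\,dy_i=(1+o(1))D_i\tau$.

Now add over bidders. Since $D_{ij}=D_{ji}$ and $x_i\,dx_j+x_j\,dx_i=d(x_ix_j)$,

$$
\sum_{i<j}D_{ij}x_i(\tau)x_j(\tau)=(1+o(1))D(Z)\,\tau.
$$

By continuity of $f$, the left side equals $(1+o(1))\mathbb P(N=2,B_{\max}\le\tau\mid Z)$. The probability that $N\ge3$ and $B_{\max}\le\tau$ is at most $C\sum_{i<j<m}x_i(\tau)x_j(\tau)x_m(\tau)$, which is $o(\tau)$ by (B.2).

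**Step 4: averaging.** By (B.3) and dominated convergence, $\mathcal B(w)=\mathbb E[w(X)D(Z)]$, with either $N=2$ or $N\ge2$. The conditional density of $\max_iV_i$ is continuous near $R$ and bounded by $C$. Dominated convergence then gives $Q_w'(0)=-\mathbb E[w(X)D(Z)]$. $\square$

### B.2 Proof of Theorem 3

Fix a state. Let $H(y,v)$ be the integral of the joint density at $v_1=v$ over $v_2,\dots,v_I\le y$. Set $\zeta(y|v)=\partial_yH(y,v)/H(y,v)$ and $\lambda=U/U'$. Under the reserve price $r$, the symmetric equilibrium solves

$$
\partial_v\sigma(v,r)=\zeta(v|v)\,\lambda(v-\sigma(v,r)),\qquad\sigma(r,r)=r,
$$

see Riley and Samuelson (1981) and Milgrom and Weber (1982). The right side is continuously differentiable in $\sigma$ and vanishes at the initial point. Differentiating with respect to the initial condition gives

$$
\partial_r\sigma(v,r)=\exp\Big(-\int_r^v\zeta(z|z)\,\lambda'(z-\sigma(z,r))\,dz\Big).
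$$

Compare this with

$$
\frac{H(r,v)}{H(v,v)}=\exp\Big(-\int_r^v\zeta(z|v)\,dz\Big).
$$

In case (i), $\lambda'=1$ and $\zeta(z|v)$ does not depend on $v$, so the two expressions are equal. In case (ii), $\lambda'=1$ and $\zeta(z|v)$ is nondecreasing in $v$ (Milgrom and Weber, 1982, Lemma 1), so the first is weakly larger. In case (iii), $\zeta(z|v)$ does not depend on $v$ and $\lambda'=1-UU''/(U')^2\ge1$ at nonnegative arguments, so the first is weakly smaller.

Since $\pi(r|Z)=I\int_r^{\overline v}(\sigma(v,r)-V_0)H(v,v)\,dv$,

$$
\pi'(r|Z)=I\int_r^{\overline v}\partial_r\sigma(v,r)H(v,v)\,dv-(r-V_0)\,IH(r,r).
$$

Now $IH(R,R)=D(Z)$ and $I\int_R^{\overline v}H(R,v)\,dv=\mathbb P(N=1|Z)$. So in the three cases, $\pi'(R|Z)$ is respectively equal to, at least, and at most $\mathbb P(N=1|Z)-(R-V_0)D(Z)$.

As $0<\partial_r\sigma\le1$, the derivative $\pi'$ is uniformly bounded, and $\Pi_w'(0)=\mathbb E[w(X)\pi'(R|Z)]$. Theorem 2, applied to the weight $w\cdot(R-V_0)$, ends the proof. $\square$

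### B.3 Proof of Theorem 4

By (3.3) and dominated convergence, $\Pi_w^{(k)}(0)=\mathbb E[w(X)^k\pi^{(k)}(R|Z)]$, where

$$
\pi^{(k)}(R|Z)=I(F^{I-1})^{(k-1)}(R)-(I+k-1)(F^I)^{(k-1)}(R)-(R-V_0)(F^I)^{(k)}(R). \tag{B.4}
$$

Write $[u^n]$ for the $n$-th Taylor coefficient at $0$. The Lagrange inversion formula states that if $x=u\chi(u)$ with $\chi(0)\ne0$, then

$$
[x^k]\Phi(u(x))=\frac1k[u^{k-1}]\,\Phi'(u)\chi(u)^{-k}.
$$

This is an identity between the Taylor coefficients of $\Phi$ up to order $k$ and those of $\chi$ up to order $k-1$. By Lemma A.1, it applies for $k\le s+1$ to $\Phi=G^m$ and to the function $\chi=(G+\kappa ug)/(\kappa g)$ given by (2.3). As $F(R+x(u))=G(u)$,

$$
\begin{aligned}
(F^m)^{(k)}(R)&=m(k-1)!\,\kappa^k\,[u^{k-1}]\,G^{m-1}g^{k+1}(G+\kappa ug)^{-k}\\
&=m(k-1)!\sum_{n=0}^{k-1}\binom{-k}n\kappa^{k+n}\,[u^{k-1-n}]\,G^{m-k-1-n}g^{k+1+n}.
\end{aligned} \tag{B.5}
$$

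**Proof of (i).** If $2k\le m$, all the exponents of $G$ in the second line of (B.5) are nonnegative. Then $(F^m)^{(k)}(R)$ is a known homogeneous polynomial of degree $m$ in $G(0),G'(0),\dots,G^{(k)}(0)$. This is also true for $k=0$. When $2k\le I$, each derivative in (B.4) is therefore such a polynomial, of degree at most $I$.

Because $I$ is known and bidders are exchangeable, the data determine the distribution of $(X,S_1,\dots,S_I)$, where non-bidders are included. So for any bounded $\omega(X)$, any $m\le I$ and any $u_1,\dots,u_m$ in $[0,u_0]$, they determine

$$
\mathbb E\Big[\omega(X)\prod_{i=1}^mG(u_i|Z)\Big]=\mathbb E\big[\omega(X)\,\mathbb I(S_1\le u_1,\dots,S_m\le u_m)\big].
$$

Lemma A.1 allows us to differentiate the left side under the expectation, up to $s+1$ times in each $u_i$. Evaluating at $0$ identifies the weighted expectation of every monomial of degree at most $I$. Take $\omega=w^k$ and $\omega=w^k(R-V_0)$.

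**Proof of (ii).** For $p\in[1/2,1/2+\eta]$ with $\eta$ small, Lemma A.2 gives a state with $g=1/2+(p-1/2)\psi$. Near $0$, $g=p$ and $G=1/2+pu$. Substitute $y=2pu$ in the first line of (B.5). This shows that $(F^m)^{(j)}(R)$ is a constant multiple of $p^{2j}$ for every $j\le s+1$. For $m=I$ and $j=k$, the constant is a positive multiple of

$$
[y^{k-1}]\,(1+y)^{I-1}(1+(\kappa+1)y)^{-k}=[z^{k-1}]\,(1-\kappa z)^{I-1}(1-(\kappa+1)z)^{2k-I-1}.
$$

The equality follows from the change of variable $y=z/(1-(\kappa+1)z)$ in Cauchy's coefficient formula. When $2k>I$, the polynomial on the right is a product of $2k-2$ factors $1-bz$ with $b>0$. Its coefficient of order $k-1$ is thus nonzero.

By (B.4), and since $R-V_0=1$, $\pi^{(k)}(R|Z)$ is a polynomial in $p$ of degree exactly $2k$. For $1\le j<k$, $\pi^{(j)}(R|Z)$ has degree at most $2k-2$. The distribution of one bid is affine in $p$, so the joint distribution of the $I$ bids is polynomial in $p$, of degree at most $I\le2k-1$.

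Now let $p$ be unobserved. Give the weight $2^{1-2k}\binom{2k}n$ to the point $p=1/2+\eta n/(2k)$, $0\le n\le2k$, using even $n$ in the first model and odd $n$ in the second. The difference between the two expectations is a finite difference of order $2k$. It vanishes on polynomials of degree below $2k$, and not on those of degree $2k$.

The two models thus have the same bid distribution, hence the same $\Pi_1(0)$. They have the same profit derivatives of orders $1,\dots,k-1$, and different derivatives of order $k$. Taylor's formula concludes. $\square$

## Appendix C - Proof of Theorem 5

**Proof of (i).** By Lemma A.3, the mean squared error is at most $C(J^22^{-2Js}+J2^J/L)$. Both terms are of order $\rho_L^2$ at $J=J_L$.

**Proof of (ii).** Let $J$ be the smallest odd integer with $J\ge J_L$. For signs $\xi=(\xi_0,\dots,\xi_J)$, set

$$
\delta_\xi=\eta\sum_{j=0}^J\xi_j2^{-js}\psi_j.
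$$

The derivatives of $\psi_j$ vanish outside $(2^{-j-1},2^{-j})$, and these intervals are disjoint. So $\|\delta_\xi\|_s+\|u\delta_\xi'\|_s\le C\eta$. For a small constant $\eta$, Lemma A.2 gives a state for each $\xi$.

The signs are the unobserved heterogeneity. In model $0$ they are independent and uniform. In model $1$, the signs with $j<J/2$ are independent and uniform, and $\xi_{J-j}=\xi_j$.

*Separation.* In every state $G(0)=1/2$, so $\mathbb P(N=1)$ is the same in both models. Also $g(0)=1/2+\eta\sum_j\xi_j2^{-js}$. By (2.4) and (3.3), the two values of $\Pi_1'(0)$ differ by

$$
\binom I22^{2-I}\big(\mathbb E_1[g(0)^2]-\mathbb E_0[g(0)^2]\big)=\binom I22^{2-I}\eta^2(J+1)2^{-Js}\ge c\rho_L.
$$

*Closeness.* Let $\mu$ put mass $1/2$ at $-1$ and have density $1/2$ on $[0,1]$. Set $e_*=1$ and $e_j=2\eta2^{-js}\psi_j$, with $e_j(-1)=0$. These functions are orthogonal in $L^2(\mu)$, and $\|e_j\|^2\le C2^{-(2s+1)j}$.

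In model $\nu$, the density of $(S_1,\dots,S_I)$ with respect to $\mu^{\otimes I}$ is

$$
p_\nu=\mathbb E_\nu\prod_{i=1}^I\Big(1+\sum_{j=0}^J\xi_je_j(u_i)\Big)\ge(3/4)^I.
$$

Expand the product, with $\xi_*=1$. Then

$$
p_1-p_0=\sum_{j_1,\dots,j_I}\Big(\mathbb E_1\prod_i\xi_{j_i}-\mathbb E_0\prod_i\xi_{j_i}\Big)\prod_ie_{j_i}(u_i),
$$

where each index ranges over $\{*,0,\dots,J\}$. The coefficients are at most $1$ in absolute value. A coefficient vanishes unless two of its indices add up to $J$, since otherwise the distinct signs involved are independent in both models. By orthogonality,

$$
\|p_1-p_0\|^2\le\binom I2\sum_{j=0}^J\|e_j\|^2\|e_{J-j}\|^2\Big(1+\sum_{j=0}^J\|e_j\|^2\Big)^{I-2}\le CJ2^{-(2s+1)J}\le\frac CL.
$$

So the $\chi^2$ divergence is at most $C/L$ for one auction, and at most $(1+C/L)^L-1\le e^C$ for the sample.

If two distributions have $\chi^2$ divergence at most $\alpha$, every test between them errs with probability at least $e^{-\alpha}/4$ under one of the two (Tsybakov, 2009, Theorem 2.2). Apply this to the test that picks the value of $\Pi_1'(0)$ closer to $\widetilde\theta$.

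**Proof of (iii).** The conditions imply $J\to\infty$. By Lemma A.3, $T=w(X)Y_J$ has a bounded mean, $|T|\le CJ2^J$, and its variance $\sigma_J^2$ is of exact order $J2^J$. Hence

$$
\frac{\sup|T|}{\sqrt L\,\sigma_J}=O\Big(\sqrt{J2^J/L}\Big)\to0,
$$

which gives Lindeberg's condition. The sample mean of $T^2/\sigma_J^2$ has expectation tending to $1$ and variance $O(J2^J/L)$. So $\widehat\sigma_J/\sigma_J\to1$ in probability. Finally, the standardized bias is $O\big(\sqrt{LJ2^{-(2s+1)J}}\big)\to0$. $\square$

## Appendix D - Proof of Theorem 6

**Proof of (i).** Let $\Gamma_\ell=\phi(X_\ell)Y_{J_{\ell+1},\ell}$. We have $\nabla\Pi(\vartheta)=\mathbb E[\phi(X)\pi'(R^\vartheta|Z)]$, and the state $Z_\ell$ is independent of the past. Conditionally on the past, Lemma A.3 gives

$$
\|\mathbb E\,\Gamma_\ell-\nabla\Pi(\vartheta_\ell)\|\le C\rho_{\ell+1},\qquad\mathbb E\|\Gamma_\ell\|^2\le C\ell\rho_{\ell+1}^2.
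$$

Let $E_\ell=\mathbb E\|\vartheta_\ell-\vartheta^*\|^2$. Projection on $\Theta$ does not increase the distance to $\vartheta^*$. Assumption P then gives

$$
E_{\ell+1}\le E_\ell-\frac{2\gamma}{M\ell}E_\ell+\frac{2\gamma}\ell C\rho_{\ell+1}\sqrt{E_\ell}+\frac{C\gamma^2\rho_{\ell+1}^2}\ell\le\Big(1-\frac1\ell\Big)E_\ell+\frac{C\rho_{\ell+1}^2}\ell.
$$

The second inequality uses $2ab\le a^2/M+Mb^2$ and $\gamma\ge M$. Multiply by $\ell$ and sum over $\ell<L$ to obtain

$$
(L-1)E_L\le C\sum_{\ell=2}^L\rho_\ell^2\le CL\rho_L^2.
$$

This is the first claim. As $s\ge1$, $\pi''$ is bounded by (3.3), and so is the Hessian of $\Pi$. Since $\nabla\Pi(\vartheta^*)=0$, it follows that $\Pi(\vartheta^*)-\Pi(\vartheta)\le C\|\vartheta-\vartheta^*\|^2$. Hence $\mathcal R_L\le C\sum_{\ell\le L}E_\ell\le CL\rho_L^2$.

**Proof of (ii).** Take $I=2$, $V_0=0$, $R=1$ and $\phi=1$, with posted reserve prices $r\in[1/2,7/4]$. The unobserved state is $z\in[2,3]$, with density $2(3-z)$. Set $m_j=\mathbb E[z^{-j}]$ and $r_0=m_1/(2m_2)$, which lies in $(1,3/2)$.

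Let $h=L^{-1/(2s+1)}$. Let $\varphi$ be smooth and supported in $[-1/4,1/4]$, with $\varphi(0)=0$ and $\varphi'(0)=1$. In model $\nu\in\{0,1\}$, values have cdf $A_\nu(v)/z$ on $[0,z]$, where

$$
A_0(v)=v,\qquad A_1(v)=v+\eta h^{s+1}\varphi\Big(\frac{v-r_0}h\Big)
$$

and $\eta$ is a small constant.

*Separation.* By (3.3), the derivative of expected profit with respect to $r$ is

$$
2A_\nu(r)\big[m_1-m_2(A_\nu(r)+rA_\nu'(r))\big].
$$

For small $\eta$, the derivative of $A_\nu(r)+rA_\nu'(r)$ lies in $[1,3]$. At $r_0$, the bracket equals $0$ in model $0$ and $-m_2\eta r_0h^s$ in model $1$. So each model has a unique interior optimum $r_\nu$, and $r_0-r_1\ge\eta h^s/3$.

Both models satisfy Assumption P for a constant $M$, and posting $r$ in model $\nu$ loses at least $c(r-r_\nu)^2$. For every $r$, the two losses therefore add up to at least $c\eta^2h^{2s}$.

*Closeness.* Fix $r$. The constants below depend on neither $r$ nor $\eta$. The function $a$ in (2.1) is

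$$
a_\nu(x)=\frac{\int_0^1yA_\nu'(r+xy)\,dy}{A_\nu(r+x)}.
$$

It does not depend on $z$, and it is defined for all $x\ge0$. Let $x_\nu$ be the inverse of $S_\nu(x)=x\sqrt{a_\nu(x)}$. Root bids lie in $[0,2]$, which $x_\nu$ maps into a fixed bounded interval. On that interval, $a_\nu$, $1-xa_\nu$ and $S_\nu'$ are bounded away from $0$ and infinity, as in Lemma A.1.

The difference $A_1'-A_0'$ is at most $C\eta h^s$ in absolute value, and it vanishes outside an interval of length $h$. Together with $|A_1-A_0|\le C\eta h^{s+1}$, this gives in turn

$$
|a_1(x)-a_0(x)|\le C\eta h^s\min(1,h/x),\qquad|S_1-S_0|\le C\eta h^{s+1},\qquad|x_1-x_0|\le C\eta h^{s+1}.
$$

By (2.2), the root-bid density given $z$ is $q_\nu(u)/z$ on the set $r+x_\nu(u)\le z$, where

$$
q_\nu(u)=\frac{2\sqrt{a_\nu(x)}\,A_\nu(r+x)}{1-xa_\nu(x)}\quad\text{at }x=x_\nu(u).
$$

For $\nu=0$ this expression is Lipschitz in $x$. Hence $c\le q_\nu\le C$ and $|q_1(u)-q_0(u)|\le C\eta h^s\min(1,h/u)$ on $[0,2]$. For a bidder who stays out, set $q_\nu(-1)=A_\nu(r)$ and $x_\nu(-1)=0$.

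Take as dominating measure, in each coordinate, Lebesgue measure on $[0,2]$ plus a unit mass at $-1$. Integrating out $z$, the two root bids have the density

$$
p_\nu(u_1,u_2)=q_\nu(u_1)q_\nu(u_2)\,\Omega\big(r+x_\nu(\max(u_1,u_2))\big),\qquad\Omega(v)=\mathbb E[z^{-2}\mathbb I(z\ge v)].
$$

On $[2,3]$, $\Omega(v)\ge(3-v)^2/9$ and $|\Omega'(v)|\le(3-v)/2$. It is constant on either side of that interval. So $\sqrt\Omega$ is Lipschitz, and

$$
\int(\sqrt{p_1}-\sqrt{p_0})^2\le C\eta^2h^{2s}\int_0^2\min(1,h/u)^2du+C\eta^2h^{2s+2}\le C\eta^2h^{2s+1}\le\frac1L
$$

for small $\eta$. Thus $\int\sqrt{p_0p_1}\ge1-1/(2L)$ at every reserve price.

*Conclusion.* Let $P_0$ and $P_1$ be the distributions of the whole history under a given policy, including its randomization. Conditioning successively on the past, their Hellinger affinity is at least $(1-1/(2L))^L\ge1/2$. By the Cauchy–Schwarz inequality, $\int\min(dP_0,dP_1)\ge1/8$.

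The regrets in the two models therefore add up to at least $c\eta^2Lh^{2s}/8$. One of them is at least $cL^{1/(2s+1)}$. $\square$
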